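\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thmX}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem*{remm}{Remark}
\newtheorem*{notations}{Notation}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\HH}{\mathbf H}
\newcommand{\SH}{\mathbf{SH}}
\newcommand{\SHs}{\mathbf{SH}^{S^1}}
\newcommand{\Sm}{\mathrm{Sm}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\colim}{\operatorname*{colim}}
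\newcommand{\Lmot}{L_{\mathrm{mot}}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\begin{document}

\title{Milnor excision for motivic spaces and $S^1$-spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14F42}
\keywords{motivic homotopy category, Milnor excision, base change, valuation ring, N\'eron model}

\begin{abstract}
We determine which Milnor squares satisfy excision in motivic homotopy theory before $\Gm$ is inverted. Let $A\to B$ be a ring homomorphism that maps an ideal $I$ isomorphically onto an ideal of $B$. We prove that the functor
\[\SHs(A)\to \SHs(B)\times_{\SHs(B/I)}\SHs(A/I)\]
is an equivalence if and only if $B/\fq$ is integral over $A$ for every prime $\fq\not\supset I$ of $B$. Thus excision holds when $A$ is noetherian, and fails for every valuation ring of rank at least two. The same criterion decides descent along abstract blow-ups of varieties. For motivic spaces, excision fails for every non-trivial finite birational extension of domains, but holds there after one suspension. The main obstruction comes from the group of components of a degenerating elliptic curve.
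\end{abstract}

\maketitle

\section*{Introduction}

Many cohomology theories of rings satisfy Milnor excision. Examples are homotopy $K$-theory \cite{We89}, all truncating invariants \cite{LT}, and \'etale cohomology with torsion coefficients \cite{BM}. Elmanto, Hoyois, Iwasa and Kelly \cite{EHIK} proved a categorical form of this property: the $\infty$-category $\SH(-)$ of motivic $\PP^1$-spectra takes every Milnor square to a pullback.

Their proof uses the cdh descent of $\SH(-)$ \cite{Ci,Ho17} twice. It serves first to reduce the theorem to valuation rings, by the criterion of \cite{EHIKa}. It then serves to embed $\SH(-)$ into its cdh-local version \cite{Kh}, where the remaining step is carried out for pointed spaces. The proof of cdh descent relies on the invertibility of $\PP^1$. So the argument leaves open whether excision holds for the $\infty$-categories $\HH(-)$ of motivic spaces and $\SHs(-)$ of motivic $S^1$-spectra. In particular, it leaves open the case of henselian valuation rings, which are the points of the cdh topology. We show that the answer is negative for both categories, and we find all the Milnor squares for which $\SHs(-)$ does satisfy excision.

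\subsubsection{}
Consider a pullback square of schemes
\begin{equation}\label{eq:Q}\tag{Q}
\vcenter{\xymatrix{W\ar[r]^{k}\ar[d]_{g} & Y\ar[d]^{f}\\ Z\ar[r]^{i} & X}}
\end{equation}
where $i$ is a closed immersion, and put $U=X-Z$. We call \eqref{eq:Q} a \emph{Milnor square} if $X=\Spec A$, $Y=\Spec B$, $Z=\Spec A/I$, and $I$ maps isomorphically onto an ideal of $B$. We call it an \emph{abstract blow-up of varieties} if $X$ is of finite type over a field, and $f$ is proper and an isomorphism over $U$. In both cases $f^{-1}(U)\cong U$, so $U$ is also an open subscheme of $Y$.

\begin{thmX}\label{th:stable}
Let \eqref{eq:Q} be a Milnor square or an abstract blow-up of varieties. The following are equivalent.
\begin{enumerate}
\item The functor $\SHs(X)\to\SHs(Y)\times_{\SHs(W)}\SHs(Z)$ is an equivalence.
\item For every $F\in\SHs(X)$, the map $F(X)\to F(Y)\times_{F(W)}F(Z)$ is an equivalence.
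\item The exchange transformation $i^*f_*\to g_*k^*$ is invertible on $\SHs(Y)$.
\item The closure in $Y$ of every point of $U$ is integral over $X$.
\end{enumerate}
\end{thmX}

Condition (4) holds for every Milnor square in which $A$ is noetherian. It fails for the square
\[V\simeq V_\fp\times_{\kappa(\fp)}V/\fp\]
whenever $\fp$ is a non-zero, non-maximal prime of a valuation ring $V$. Hence the hypothesis of the criterion of \cite{EHIKa} on henselian valuation rings fails for $S^1$-spectra, independently of the failure of cdh descent. We deduce in Corollary \ref{cor:cdh} that $\SHs(V)$ does not embed into its cdh-local version when $V$ has finite rank at least two. In contrast, over a field with resolution of singularities, Voevodsky \cite{Vo} compared the Nisnevich and cdh theories up to one suspension.

The sufficiency of (4) is a short deduction from the localisation theorem and the exactness of integral direct images \cite{MV,BH}. The same ingredients give invariance under subintegral morphisms in \cite{Zh}. The main content of Theorem \ref{th:stable} is the necessity of (4).

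For Milnor squares, we use the free abelian sheaf $\ZZ[E]$ on an elliptic curve $E$ that degenerates to $\Gm$ along $W$. This sheaf is already a motivic $S^1$-spectrum, so the points of $E$ satisfy no relations in it. After restriction to $W$ they acquire the relation $[u^3]-[u^2]=[u]-[1]$, which holds in $\Sigma^\infty_+\Gm$. When (4) fails, a valuation centred on $Z$ allows us to separate these points in a group of components of $E$.

\subsubsection{}
For a motivic space $F\in\HH(X)$, consider the map
\[\varepsilon_F\colon F\to f_*f^*F\times_{(fk)_*(fk)^*F}i_*i^*F.\]
The functor $\HH(X)\to\HH(Y)\times_{\HH(W)}\HH(Z)$ is fully faithful if and only if all the maps $\varepsilon_F$ are equivalences.

\begin{thmX}\label{th:unstable}
Let \eqref{eq:Q} be a Milnor square.
\begin{enumerate}
\item Suppose that $A\subset B$, that $B$ is reduced, and that $I$ contains a non-zero-divisor of $B$. Then $\varepsilon_F$ is an equivalence for all $F\in\HH(X)$ if and only if $A=B$.
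\item If $B$ is integral over $A$, then the simplicial suspension of $\varepsilon_F$ is an equivalence for all $F\in\HH(X)$.
\end{enumerate}
\end{thmX}

\begin{remm}
By Theorem \ref{th:stable}, descent fails even for the blow-up of a point in $\A^2$. This is consistent with the blow-up theorem of Morel and Voevodsky \cite[\S3, Proposition 2.29]{MV}, which concerns coefficients pulled back from the ground field. We do not classify all Milnor squares for $\HH(-)$, and we do not treat categories with transfers.
\end{remm}

\subsection*{Structure of the text}
Section \ref{s:bc} relates excision to base change and proves that (4) is sufficient. Section \ref{s:cubic} collects the facts on birational sheaves and nodal cubics that we need. In Section \ref{s:failure} we construct two obstructions to base change, one from a valuation and one from a contracted curve. The theorems and their corollaries are deduced in Section \ref{s:excision}.

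\begin{notations}\leavevmode
\begin{enumerate}
\item Schemes are quasi-compact and quasi-separated, except possibly for open complements such as $U$. We write $\Sm_S$ for the category of finitely presented smooth $S$-schemes, and $T_{S'}=T\times_SS'$.
\item $\HH(S)$ and $\SHs(S)$ are the $\infty$-categories of $\A^1$-invariant Nisnevich sheaves of spaces and of spectra on $\Sm_S$. See \cite[Appendix C]{Ho14}, which also covers the schemes $U$. The localisation functor is $\Lmot$. Filtered colimits in these categories are computed objectwise, so direct images preserve them.
\item For $F$ over $S$ and any $a\colon S'\to S$, we write $F(S')=(a^*F)(S')$.
\item A presheaf of abelian groups is regarded as a presheaf of spectra concentrated in degree $0$.
\item The open complements of $i$ and $k$ in \eqref{eq:Q} are denoted by $j$ and $j'$.
\end{enumerate}
\end{notations}

\section{Localisation and base change}\label{s:bc}

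\subsection{Integral morphisms}
We use the following two results.

\begin{theorem}[{\cite[\S3, Theorem 2.21]{MV}, \cite[Theorem 1]{Ho21}}]\label{th:loc}
Let $i\colon Z\to S$ be a closed immersion with open complement $j\colon U\to S$. Then $i_*$ is fully faithful, and
\[i_*i^*F\simeq F\sqcup_{F\times U}U\qquad\text{for } F\in\HH(S).\]
After stabilisation, $i_*$ is fully faithful on $\SHs(Z)$, and $j_\#j^*F\to F\to i_*i^*F$ is a cofibre sequence for $F\in\SHs(S)$.
\end{theorem}

In both categories it follows that $F\simeq i_*i^*F$ whenever $j^*F$ is terminal. On $\SHs(S)$ the pair $(i^*,j^*)$ is conservative.

\begin{theorem}[{\cite[Proposition 2.11]{BH}}]\label{th:BH}
Let $p\colon S'\to S$ be an integral morphism. On presheaves of spaces that take finite coproducts to products, $p_*$ preserves motivic equivalences.
\end{theorem}

Thus $\Lmot p_*F\simeq p_*\Lmot F$ for such presheaves. The same holds for presheaves of spectra. Indeed, if $F$ has spaces $F_n$, then $\Lmot F$ has spaces $\colim_m\Omega^m\Lmot F_{n+m}$, and $p_*$ commutes with $\Omega$ and with filtered colimits.

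The next lemma is a Zariski variant of the description of $i^*$ by henselisations along $Z$ in \cite{DKO,DS}. For a presheaf $F$ on $\Sm_S$, put
\[F_{(Z)}(T)=\colim_{T_Z\subset T'\subset T}F(T'),\]
where $T'$ runs over the quasi-compact open neighbourhoods of $T_Z$ in $T$.

\begin{lemma}\label{lm:nbhd}
For $F$ in $\HH(S)$ or $\SHs(S)$, the map $F\to\Lmot F_{(Z)}$ is equivalent to the unit $F\to i_*i^*F$.
\end{lemma}
\begin{proof}
The inclusions $T'\subset T$ above are stable under composition and base change. Hence $F\to F_{(Z)}$ is the universal map to a presheaf that inverts them \cite[Proposition 3.4]{Ho17}. Every object in the image of $i_*$ inverts them, so $i^*$ takes $F\to\Lmot F_{(Z)}$ to an equivalence. If $T_Z=\emptyset$, then $F_{(Z)}(T)=F(\emptyset)$ is terminal. Since $j^*$ commutes with $\Lmot$, the object $j^*\Lmot F_{(Z)}$ is terminal. We conclude by Theorem \ref{th:loc}.
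\end{proof}

\begin{proposition}\label{prop:integral}
If $f$ in \eqref{eq:Q} is integral, then $i^*f_*\to g_*k^*$ is invertible on $\HH(Y)$ and on $\SHs(Y)$.
\end{proposition}
\begin{proof}
For $T\in\Sm_X$, the map $T_Y\to T$ is closed. So the preimages of neighbourhoods of $T_Z$ are cofinal among neighbourhoods of $T_W$, and $(f_*F)_{(Z)}\simeq f_*(F_{(W)})$. The presheaf $F_{(W)}$ takes finite coproducts to products. Lemma \ref{lm:nbhd} and Theorem \ref{th:BH} now give equivalences
\[i_*i^*f_*F\simeq\Lmot f_*(F_{(W)})\simeq f_*k_*k^*F\simeq i_*g_*k^*F\]
under $f_*F$. It remains to recall that $i_*$ is fully faithful.
\end{proof}

\subsection{Base change properties}

\begin{definition}
Fix $Z\subset X$, and let $f\colon Y\to X$ be any morphism. We say that $f$ \emph{satisfies} (BC) if $i^*f_*M\to g_*k^*M$ is an equivalence for all $M\in\SHs(Y)$. We say that $f$ \emph{satisfies} (BC$_0$) if the induced map $(i^*f_*M)(Z)\to M(W)$ is an equivalence for all $M$.
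\end{definition}

Applying $i^*f_*$ to the localisation sequence of $M$, we get a fibre sequence
\begin{equation}\label{eq:fibre}
i^*f_*j'_\#j'^*M\to i^*f_*M\to g_*k^*M.
\end{equation}

\begin{lemma}\label{lm:compose}
If $f$ satisfies \textup{(BC$_0$)} and $p\colon Y'\to Y$ is integral, then $fp$ satisfies \textup{(BC$_0$)}.
\end{lemma}
\begin{proof}
The exchange map of $fp$ at $M$ is the exchange map of $f$ at $p_*M$, followed by $g_*$ of the exchange map of $p$. The latter is invertible by Proposition \ref{prop:integral}.
\end{proof}

\begin{lemma}\label{lm:formal}
Suppose that $f$ is an isomorphism over $U$. Then the conditions of Theorem \ref{th:stable} satisfy $(3)\Rightarrow(1)\Rightarrow(2)$, and $(2)$ implies \textup{(BC$_0$)}.
\end{lemma}
\begin{proof}
The functor in (1) is conservative, because $(i^*,j^*)$ is. Its right adjoint takes $(M,N,k^*M\simeq g^*N)$ to
\[R=f_*M\times_{f_*k_*k^*M}i_*N.\]
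We have $j^*R\simeq j'^*M$. Under (3), the counit $i^*R\to N$ is an equivalence. Then the counit $f^*R\to M$ becomes an equivalence after $j'^*$ and after $k^*$, so it is an equivalence. This proves (1). Taking mapping spectra out of the unit object gives (2).

Assume (2). Given $M$, put $F=j_\#j'^*M$. Then $i^*F=0$ and $f^*F\simeq j'_\#j'^*M$. The map $F\to f_*f^*F$ is an equivalence over $U$, so its cofibre is $i_*i^*f_*j'_\#j'^*M$. By (2), the global sections of this cofibre vanish. Now \eqref{eq:fibre} gives (BC$_0$).
\end{proof}

\begin{lemma}\label{lm:sufficient}
In the setting of Theorem \ref{th:stable}, $(4)$ implies $(3)$.
\end{lemma}
\begin{proof}
Let $U_0\subset U$ be a quasi-compact open subscheme, and let $p\colon Y_0\to Y$ be its reduced closure. We claim that $fp$ is integral. For varieties this is clear, since $Y_0$ has finitely many irreducible components. For a Milnor square, write $Y_0=\Spec B_0$ and take $b\in B_0$. The elements $h(b)$, for monic $h\in A[t]$, form a multiplicative subset of $B_0$. By (4), it meets every prime that lies in $U_0$. As $U_0$ is quasi-compact, every prime of $B_0$ contains such a prime. So the subset meets all primes of $B_0$, and therefore contains $0$. This proves the claim.

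By \eqref{eq:fibre} we have to show that $i^*f_*j'_\#=0$. This functor preserves colimits. So it is enough to show that $i^*f_*M=0$ for $M=\Sigma^\infty_+T\in\SHs(Y)$, where $T$ is affine and smooth over $U$. Choose $U_0$ containing the image of $T$. Then $M$ vanishes outside $Y_0$, so $M\simeq p_*p^*M$. Also $k^*M=0$. Proposition \ref{prop:integral}, applied to $fp$, gives $i^*f_*M\simeq i^*(fp)_*p^*M=0$.
\end{proof}

\section{Birational sheaves and nodal cubics}\label{s:cubic}

\subsection{Birational sheaves}
The following observation is standard; compare \cite[\S6]{AM}.

\begin{lemma}\label{lm:bir}
Let $K$ be a field, and let $F$ be an $\A^1$-invariant presheaf of abelian groups on $\Sm_K$. Suppose that $F$ takes finite coproducts to products and inverts dense open immersions. Then $F\in\SHs(K)$.
\end{lemma}
\begin{proof}
It is enough to consider a Nisnevich square over a connected scheme. If the open subscheme in the square is empty, the \'etale map is an isomorphism. Otherwise both open immersions in the square are dense. In either case $F$ inverts two parallel arrows, so it gives a pullback square of spectra.
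\end{proof}

\begin{example}\label{ex:bir}
(1) For an abelian group $\Lambda$, the lemma applies to $T\mapsto\Lambda^{\pi_0(T)}$.

(2) For an elliptic curve $E$ over $K$, put
\[\ZZ[E](T)=\prod_{T'\in\pi_0(T)}\ZZ[E(T')],\]
where $\ZZ[E(T')]$ is the free abelian group on the set $E(T')$. Rational maps from smooth varieties to $E$ are everywhere defined, and $E$ contains no rational curves over any extension of $K$. Hence $\ZZ[E]\in\SHs(K)$.
\end{example}

\subsection{A relation in $\Gm$}
The next lemma is a form of Morel's relation $\langle u^2\rangle=1$; see \cite{Mo}.

\begin{lemma}\label{lm:relation}
For any unit $u$ on a scheme $W$, we have
\[[u^3]-[u^2]-[u]+[1]=0\quad\text{in }\pi_0(\Sigma^\infty_+\Gm)(W),\]
where $\Sigma^\infty_+\Gm$ is taken in $\SHs(W)$.
\end{lemma}
\begin{proof}
For $F\in\HH(W)$, let $R(F)$ be the fibre of $\Sigma^\infty_+F\to\Sigma^\infty_+W$. The functor $R$ preserves pushouts, and $R(\A^1)=0$. So the standard covering of $\PP^1$ gives an equivalence $R(\PP^1)\simeq\Sigma R(\Gm)$, compatible with multiplication of the coordinate by $u^2$. On $\PP^1$ this multiplication is given by the matrix $\mathrm{diag}(u,u^{-1})$. This is a product of elementary matrices, so its action is $\A^1$-homotopic to the identity. Hence $u^2$ acts trivially on $\pi_0R(\Gm)(W)$. The element $[u]-[1]$ comes from this group, and $u^2$ takes it to $[u^3]-[u^2]$.
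\end{proof}

\subsection{Nodal cubics}
For elements $a_4,a_6$ of a ring, consider the projective Weierstrass cubic
\begin{equation}\label{eq:cubic}
y^2+xy=x^3+a_4x+a_6.
\end{equation}
Its smooth locus $G$ is a commutative group scheme, compatibly with base change \cite[II, Proposition 2.7]{DR}. For $a_4=a_6=0$ there is an isomorphism of group schemes
\begin{equation}\label{eq:Gm}
\Gm\to G,\qquad t\mapsto[\,t(1-t):t^2:(1-t)^3\,].
\end{equation}
The formulas of \cite[III.1, III.2]{Si} give
\begin{gather}
c_4=1-48a_4,\qquad \Delta=-a_6+a_4^2+72a_4a_6-64a_4^3-432a_6^2,\label{eq:disc}\\
x(2P)=\frac{x^4-2a_4x^2-8a_6x-a_6+a_4^2}{4x^3+x^2+4a_4x+4a_6},\qquad\text{where }x=x(P).\label{eq:double}
\end{gather}
If $c_4$ is invertible, the fibres of \eqref{eq:cubic} are smooth or nodal, so $G$ is semi-abelian.

We need a substitute for the N\'eron mapping property over valuation rings of arbitrary rank.

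\begin{lemma}\label{lm:Neron}
Let $V$ be a valuation ring with fraction field $L$, and let $a_4,a_6\in V$ be such that $c_4\in V^\times$ and $\Delta\neq0$. Let $T\in\Sm_V$, and let $s,s'\in T(V)$ meet the same connected component of the closed fibre. Then $s_L$ and $s'_L$ lie in the same connected component of $T_L$, and
\[\varphi(s'_L)-\varphi(s_L)\in G(V)\]
for every $L$-morphism $\varphi\colon T_L\to G_L$.
\end{lemma}
\begin{proof}
After a translation we may assume that $\varphi(s_L)=0$. Choose a finitely generated subring $R\subset V$ containing $a_4$, $a_6$ and $c_4^{-1}$, such that $T$, $s$ and $s'$ are defined over $R$ and $\varphi$ is defined over its fraction field. We keep the same letters for these models.

The union of the connected components of the fibres of $T\to\Spec R$ that meet $s$ is open \cite[15.6.5]{EGA}. It contains the image of the closed point under $s'\colon\Spec V\to T$, and hence the whole image of $s'$. We replace $T$ by this open subscheme. Its fibres are geometrically connected, which proves the first claim. Moreover, $T$ is now integral.

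Let $\Gamma\subset T\times_RG$ be the reduced closure of the graph of $\varphi$. We claim that $\Gamma\to T$ is proper. It is separated, birational and of finite type. By \cite[Tag 0208]{Stacks}, it is enough to lift to $\Gamma$ every morphism $\tau\colon\Spec O\to T$ extending the generic point, where $O$ is a discrete valuation ring of the function field of $T$.

The group scheme $G_O$ is semi-abelian and its generic fibre is an elliptic curve. So it is the identity component of the N\'eron model $\mathcal N$ of this curve \cite[\S7.4, Proposition 3]{BLR}. Since $T_O$ is smooth over $O$, the base change of $\varphi$ extends to $T_O\to\mathcal N$. This extension takes $s$ to zero, and the fibres of $T_O$ are connected, so it lands in $G_O$. Evaluating it on the section given by $\tau$ produces the required lift.

Finally, $(s'_L,\varphi(s'_L))$ is an $L$-point of $\Gamma$ lying over $s'\colon\Spec V\to T$. By properness it extends to a $V$-point of $\Gamma$. Thus $\varphi(s'_L)\in G(V)$.
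\end{proof}

\section{Obstructions to base change}\label{s:failure}

\subsection{The obstruction from a valuation}

\begin{proposition}\label{prop:valuation}
Let $A\to B$ be a ring homomorphism, where $B$ is a domain with fraction field $K$. Let $I\subset A$ be an ideal, let $\pi\in I$ have non-zero image in $B$, and let $u\in B^\times$. Suppose that there is a valuation $v$ on an algebraic closure $\overline K$ such that
\[v(A)\geqslant0,\qquad v(I)>0,\qquad v(\pi)>4v(u)>0.\]
Then $f\colon Y=\Spec B\to X=\Spec A$ does not satisfy \textup{(BC$_0$)} for $Z=\Spec A/I$.
\end{proposition}
\begin{proof}
Let $V\subset\overline K$ be the valuation ring of $v$, let $\kappa$ be its residue field, and put $\gamma=v(u)$. The ring $V$ is a henselian $A$-algebra, $\kappa$ is algebraically closed, and $\Spec\kappa\to X$ factors through $Z$.

\emph{Step 1: the curve.} Consider the cubic \eqref{eq:cubic} with
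\[a_4=\pi(1-u)^2,\qquad a_6=-\pi u.\]
These coefficients lie in $IB$ and in the maximal ideal of $V$. Let $G_B$ and $G_V$ be the smooth loci over $B$ and over $V$. We have $v(a_4)=v(\pi)$ and $v(a_6)=v(\pi)+\gamma<2v(\pi)$. By \eqref{eq:disc}, $c_4\in V^\times$ and $v(\Delta)=v(a_6)$. In particular, the cubic is an elliptic curve $E$ over $K$.

The point
\[P=[\,u(1-u):u^2:(1-u)^3\,]\in\PP^2(B)\]
lies on the curve $y^2+xy=x^3$. It has $x(P)=u/(1-u)^2$, so $a_4x(P)+a_6=0$. Hence $P$ is a $B$-point of our cubic.

Let $M\in\SHs(Y)$ be the direct image of $\ZZ[E]$ along $\Spec K\to Y$, and put
\[\sigma=[3P]-[2P]-[P]+[0]\in\ZZ[E(K)]=\pi_0M(Y)=\pi_0(f_*M)(X).\]
We show that $\sigma$ has zero image in $\pi_0M(W)$ and non-zero image in $\pi_0(i^*f_*M)(Z)$. This contradicts (BC$_0$).

\emph{Step 2: $\sigma$ vanishes on $W$.} Over $W=\Spec B/IB$ we have $a_4=a_6=0$. So \eqref{eq:Gm} identifies $G_B\times_YW$ with $\Gm$ and takes $u$ to $P|_W$. The open subscheme $Y^\circ=P^{-1}(G_B)$ of $Y$ therefore contains $W$. It also contains the generic point. The multiples $nP$ are sections of $G_B$ over $Y^\circ$, and they restrict to $u^n$ on $W$.

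The identity of $E$ defines an element of $\pi_0M(G_B)=\ZZ[E(E)]$, and hence a map $\Sigma^\infty_+G_B\to M$. Over $Y^\circ$, this map takes $[3P]-[2P]-[P]+[0]$ to $\sigma$. Thus the image of $\sigma$ in $\pi_0M(W)$ is the image of $[u^3]-[u^2]-[u]+[1]$ under
\[\Sigma^\infty_+\Gm\simeq k^*\Sigma^\infty_+G_B\to k^*M.\]
It is zero by Lemma \ref{lm:relation}.

\emph{Step 3: a map to the group of components.} Put $\Phi=E(\overline K)/G_V(V)$, and define a presheaf $N$ on $\Sm_X$ by
\[N(T)=\ZZ[\Phi]^{\pi_0(T_\kappa)}.\]
By Example \ref{ex:bir}(1), $N$ is the direct image of an object of $\SHs(\kappa)$. So it belongs to the image of $i_*$. We construct a map $\psi\colon f_*M\to N$.

Let $T\in\Sm_X$, and let $D$ be a connected component of $T_\kappa$. Since $V$ is henselian and $\kappa$ is algebraically closed, there is a section $s$ of $T_V$ that meets $D$. Its generic point lies over a connected component $T'$ of $T_K$. Define the $D$-component of $\psi$ as the composite
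\[(f_*M)(T)=\ZZ[E](T_K)\to\ZZ[E(T')]\xrightarrow{s^*}\ZZ[E(\overline K)]\to\ZZ[\Phi].\]
By Lemma \ref{lm:Neron}, neither $T'$ nor this composite depends on $s$. To apply the lemma, extend a morphism $T'\to E$ by zero on the other components of $T_K$ and base change to $\overline K$. The map $\psi$ is natural in $T$: given $T_1\to T_2$, we may compute it on $T_2$ using the images of the sections chosen for $T_1$.

\emph{Step 4: $\sigma$ survives on $Z$.} We have $v(x(P))=\gamma$, while $v(a_4)$ and $v(a_6)$ exceed $4\gamma$. So the numerator of \eqref{eq:double} has valuation $4\gamma$ and its denominator has valuation $2\gamma$. Hence $v(x(2P))=2\gamma$.

A point of $E(\overline K)$ with $v(x)>0$ reduces to the node $(0,0)$ of $y^2+xy=x^3$, so it does not lie in $G_V(V)$. Thus $P$ and $2P$ are non-zero in $\Phi$. The coefficient of $[0]$ in $\psi(\sigma)\in\ZZ[\Phi]$ is then positive, and $\psi(\sigma)\neq0$. Since $N$ is in the image of $i_*$, the map $\psi$ factors through $i_*i^*f_*M$. So the image of $\sigma$ in $\pi_0(i^*f_*M)(Z)$ is non-zero.
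\end{proof}

\subsection{The obstruction from a contracted curve}
In this subsection schemes are of finite type over a field. We use a cycle of curves on a normal surface. Such cycles are a familiar source of examples; see \cite{We01,Ay}.

Let $\ZZ_S\in\SHs(S)$ be the motivic localisation of the constant presheaf $\ZZ$. It is stable under pullback. Put $H^1(S)=\pi_{-1}\ZZ_S(S)$.

\begin{lemma}\label{lm:constant}
\textup{(1)} If $S$ is normal and connected, with generic point $\eta\colon\Spec K\to S$, then $\ZZ_S\simeq\eta_*\ZZ_K$ and $\ZZ_S(S)=\ZZ$.

\textup{(2)} Let $\dim S=1$, and let $C_1$ and $C_2$ be distinct irreducible components of $S$ with at least two common points. Give $C_1\cup C_2$ the reduced structure. Then $H^1(S)\to H^1(C_1\cup C_2)$ is non-zero.
\end{lemma}
\begin{proof}
(1) Every $T\in\Sm_S$ is normal and flat over $S$, so $\pi_0(T)=\pi_0(T_K)$. By Example \ref{ex:bir}(1), the presheaf $T\mapsto\ZZ^{\pi_0(T)}$ is a motivic $S^1$-spectrum. It is obtained from the constant presheaf by enforcing descent for finite disjoint unions, so it equals $\ZZ_S$.

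(2) By Theorem \ref{th:loc} we may assume that $S$ is reduced. Let $\widetilde S$ be its normalisation, $D\subset S$ the finite set of non-regular points, and $\widetilde D$ the preimage of $D$. Apply Lemmas \ref{lm:sufficient} and \ref{lm:formal} to $\widetilde S\to S$. Together with (1), they give
\[H^1(S)=\operatorname{coker}\big(\ZZ^{\pi_0(\widetilde S)}\oplus\ZZ^{D}\to\ZZ^{\widetilde D}\big).\]
This is the first cohomology of the graph with vertices $\pi_0(\widetilde S)\sqcup D$ and edges $\widetilde D$. In the same way, $H^1(C_1\cup C_2)$ is the first cohomology of the subgraph given by $C_1$, $C_2$ and the points of $D$ on them. This subgraph contains a cycle. Restriction to a subgraph is surjective on first cohomology, so the map is non-zero.
\end{proof}

\begin{proposition}\label{prop:curve}
Let \eqref{eq:Q} be an abstract blow-up of varieties. If the closure $Y_1\subset Y$ of some point of $U$ is not finite over $X$, then $f$ does not satisfy \textup{(BC$_0$)}.
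\end{proposition}
\begin{proof}
Since $Y_1\to X$ is proper and not finite, it contracts an integral curve $C\subset Y_1$ to a closed point $z\in Z$. The ideal of $W$ in the noetherian local domain $\mathcal O_{Y_1,C}$ is non-zero, so some prime of coheight one does not contain it. This gives an integral closed surface in $Y_1$ that contains $C$ and meets $U$. Let $S$ be its normalisation, and let $\widetilde C\subset S$ be an integral curve over $C$.

Choose a regular affine open $\Spec R\subset S$ that meets $\widetilde C$ in a non-empty regular principal divisor $\{\pi=0\}$. Choose two closed points $c_0,c_1$ of this divisor, and an element $a\in R$ whose image in $R/\pi$ is a uniformiser at both. Put
\[R'=R[y]/\big(y(y+a)-\pi\big).\]
There is a single point $c'_e$ of $\Spec R'$ over $c_e$, for $e=0,1$. The maximal ideal of its local ring is generated by $a$ and $y$, so this local ring is regular. As $R'$ is free over $R$, it follows that $R'$ is a domain. Let $K'$ be its fraction field, and let $S'$ be the normalisation of $S$ in $K'$.

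The surface $S'$ agrees with $\Spec R'$ near $c'_0$ and $c'_1$. The ideals $(\pi,y)$ and $(\pi,y+a)$ therefore define two distinct integral curves $C_1,C_2\subset S'$. Both lie over $z$, and both contain $c'_0$ and $c'_1$.

Let $X'$ be the normalisation in $K'$ of the image of $S'$ in $X$. Then $S'\to X$ factors as
\[S'\xrightarrow{\ h\ }X'\xrightarrow{\ \nu\ }X,\]
with $h$ birational and $\nu$ finite. Put $W'=S'\times_XZ$ and $Z'=X'\times_XZ$. The scheme $W'$ has dimension one, and $C_1$, $C_2$ are among its components.

Suppose that $f$ satisfies (BC$_0$). Since $S'\to Y$ is finite, so does $\nu h$, by Lemma \ref{lm:compose}. By Lemma \ref{lm:constant}(1), the unit $\ZZ_{X'}\to h_*\ZZ_{S'}$ is an equivalence. Apply (BC$_0$) to $\ZZ_{S'}$, and Proposition \ref{prop:integral} to $\nu$. We find that $h^*\colon H^1(Z')\to H^1(W')$ is an isomorphism.

On the other hand, $C_1\cup C_2$ is connected and $\nu^{-1}(z)$ is finite. So $C_1\cup C_2\to Z'$ factors through the spectrum of a field, and $H^1(Z')\to H^1(C_1\cup C_2)$ is zero. This contradicts Lemma \ref{lm:constant}(2).
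\end{proof}

\section{Excision}\label{s:excision}

\subsection{Result for $S^1$-spectra}

\begin{proof}[Proof of Theorem \ref{th:stable}]
Lemmas \ref{lm:sufficient} and \ref{lm:formal} give
\[(4)\Rightarrow(3)\Rightarrow(1)\Rightarrow(2)\Rightarrow(\mathrm{BC}_0).\]
It remains to show that (BC$_0$) fails when (4) does. For abstract blow-ups this is Proposition \ref{prop:curve}.

Consider a Milnor square, and a prime $\fq\not\supset I$ of $B$ such that $B/\fq$ is not integral over $A$. Choose $\pi\in I$ with non-zero image in $B/\fq$, and $b\in B/\fq$ not integral over $A$. Let $\overline K$ be an algebraic closure of the fraction field of $B/\fq$. There is a valuation $v$ on $\overline K$ with $v(A)\geqslant0$ and $v(b)<0$.

One of the roots $u$ of $t^2-bt+1$ has $v(u)=-v(b)>0$. The domain $B'=(B/\fq)[u]$ is finite over $B$, and $u$ is a unit in it. Since $I$ is an ideal of $B$, the element $ab^n$ lies in the image of $A$ for all $a\in I$ and $n\geqslant 0$. Hence $v(a)\geqslant n\,v(u)$ for all such $a$ and $n$. So Proposition \ref{prop:valuation} applies to $A\to B'$, and $\Spec B'\to X$ does not satisfy (BC$_0$). By Lemma \ref{lm:compose}, neither does $f$.
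\end{proof}

\begin{corollary}\label{cor:noeth}
$\SHs(-)$ takes a Milnor square to a pullback whenever $I$ is a finitely generated ideal of $A$. In particular, it does so whenever $A$ is noetherian.
\end{corollary}
\begin{proof}
Let $\fq\not\supset I$. The image of $I$ in the domain $B/\fq$ is a non-zero ideal, hence a faithful $B/\fq$-module. It is finitely generated over $A$. So $B/\fq$ is integral over $A$.
\end{proof}

\begin{corollary}\label{cor:val}
Let $V$ be a valuation ring, and let $\fp$ be a prime that is neither zero nor maximal. Then there is $F\in\SHs(V)$ such that
\[F(V)\to F(V_\fp)\times_{F(\kappa(\fp))}F(V/\fp)\]
is not an equivalence.
\end{corollary}
\begin{proof}
Take $A=V$, $B=V_\fp$, $I=\fp$ and $\fq=0$. The ring $V$ is integrally closed and $V_\fp\neq V$, so (4) fails.
\end{proof}

Let $\underline{\SH}{}^{S^1}_{\mathrm{cdh}}(S)$ be the $\infty$-category of $\A^1$-invariant cdh sheaves of spectra on finitely presented $S$-schemes.

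\begin{corollary}\label{cor:cdh}
If $V$ is a valuation ring of finite rank at least two, then the canonical functor $e\colon\SHs(V)\to\underline{\SH}{}^{S^1}_{\mathrm{cdh}}(V)$ is not fully faithful.
\end{corollary}
\begin{proof}
We run the argument of \cite[\S4]{EHIK} in reverse. Take the square of Corollary \ref{cor:val}, in which $f$ is now an open immersion. It is proved in loc.\ cit.\ that $f_\#j'_\#\to f_*j'_\#$ is an equivalence on pointed cdh-local motivic spaces. As there, this passes to spectra, because the functors can be computed levelwise on prespectra and commute with spectrification.

Let $r$ be the right adjoint of $e$. The functor $e$ commutes with $f_\#$ and $j'_\#$, and $r$ commutes with $f_*$. Suppose that $e$ is fully faithful over $V$. Then it is so over $V_\fp$, because $f_\#$ is fully faithful. Hence
\[f_*j'_\#\simeq f_*\,re\,j'_\#\simeq r\,f_*j'_\#\,e\simeq r\,f_\#j'_\#\,e\simeq re\,j_\#\simeq j_\#\]
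on $\SHs(U)$. So $i^*f_*j'_\#=0$, and condition (3) of Theorem \ref{th:stable} holds by \eqref{eq:fibre}. This contradicts Corollary \ref{cor:val}.
\end{proof}

\subsection{Result for spaces}

\begin{proof}[Proof of Theorem \ref{th:unstable}]
(1) If $A=B$ there is nothing to prove. Conversely, let $\pi\in I$ be a non-zero-divisor of $B$, and consider the smooth $A$-scheme
\[F=\Spec A[t,(1+\pi t)^{-1}].\]
Let $T$ be smooth over $A$ or over $B$. Then $T$ is reduced and $\pi$ is a non-zero-divisor on it. So $t\mapsto1+\pi t$ embeds $F(T)$ into $\mathcal O(T)^\times$, and $\mathcal O(T\times\A^1)^\times=\mathcal O(T)^\times$. It follows that the sheaves represented by $F$ and $F_Y$ are $\A^1$-invariant, and hence are motivic spaces.

Over $Z$ and over $W$, the scheme $F$ is the affine line. Thus $\varepsilon_F$ is the map of sheaves of sets $F\to f_*F_Y$. Suppose that it is an isomorphism, and let $b\in B$. Since $\pi b\in A$, we may form $T=\Spec A[(1+\pi b)^{-1}]$. The element $b$ is a point of $F(T_Y)$, so it comes from $\mathcal O(T)$. Hence $(1+\pi b)^nb\in A$ for some $n$. As $\pi B\subset A$, we get $b\in A$.

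(2) Put $G=f_*f^*F$ and $Q=i_*i^*F$, and let $P$ be the target of $\varepsilon_F$. By Proposition \ref{prop:integral}, the map $G\to(fk)_*(fk)^*F$ is the unit $G\to i_*i^*G$. So $P=G\times_{i_*i^*G}Q$.

By Theorem \ref{th:loc}, we have $i_*i^*G\simeq G\sqcup_{G\times U}U$. Colimits in $\HH(X)$ are universal \cite[Proposition 3.15]{Ho17}, so we may pull this pushout back along $Q\to i_*i^*G$. Since $i_*i^*G\times U\simeq U\simeq Q\times U$, we obtain
\[Q\simeq P\sqcup_{P\times U}U.\]
Therefore $i^*P\to i^*Q$ is an equivalence, and so is $i^*\varepsilon_F$. The map $j^*\varepsilon_F$ is an equivalence because $f$ is an isomorphism over $U$.

Let $C$ be the cofibre of $\varepsilon_F$. Then $j^*C$ and $i^*C$ are terminal, so $C$ is terminal by Theorem \ref{th:loc}. The suspension of $\varepsilon_F$ is the map $*\sqcup_PC\to *\sqcup_P*$, which is therefore an equivalence.
\end{proof}

\begin{example}
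Let $K$ be a field, $A=K[t^2,t^3]$, $B=K[t]$ and $I=t^2B$. Then $\HH(A/I)\simeq\HH(B/I)$ by Theorem \ref{th:loc}, and likewise for $S^1$-spectra. So $\SHs(A)\to\SHs(B)$ is an equivalence by Corollary \ref{cor:noeth}, while $\HH(A)\to\HH(B)$ is not fully faithful by Theorem \ref{th:unstable}(1). In particular, $\HH(-)$ is not invariant under seminormalisation.
\end{example}

\begin{thebibliography}{99}

\bibitem{AM} A.~Asok, F.~Morel, \emph{Smooth varieties up to $\A^1$-homotopy and algebraic $h$-cobordisms}, Adv. Math. 227 (2011).

\bibitem{Ay} J.~Ayoub, \emph{Un contre-exemple \`a la conjecture de $\A^1$-connexit\'e de F.~Morel}, C. R. Math. Acad. Sci. Paris 342 (2006).

\bibitem{BH} T.~Bachmann, M.~Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque 425 (2021).

\bibitem{BM} B.~Bhatt, A.~Mathew, \emph{The arc-topology}, Duke Math. J. 170 (2021).

\bibitem{BLR} S.~Bosch, W.~L\"utkebohmert, M.~Raynaud, \emph{N\'eron models}, Springer, 1990.

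\bibitem{Ci} D.-C.~Cisinski, \emph{Descente par \'eclatements en $K$-th\'eorie invariante par homotopie}, Ann. of Math. 177 (2013).

\bibitem{DR} P.~Deligne, M.~Rapoport, \emph{Les sch\'emas de modules de courbes elliptiques}, in: Lecture Notes in Math. 349, Springer, 1973.

\bibitem{DKO} A.~Druzhinin, H.~Kolderup, P.~A.~{\O}stv{\ae}r, \emph{The trivial fiber topology and framed motives over the integers}, arXiv:2012.07365.

\bibitem{DS} A.~Druzhinin, V.~Sosnilo, \emph{Zariski-local framed $\A^1$-homotopy theory}, arXiv preprint, 2021.

\bibitem{EHIKa} E.~Elmanto, M.~Hoyois, R.~Iwasa, S.~Kelly, \emph{Cdh descent, cdarc descent, and Milnor excision}, Math. Ann. 379 (2021).

\bibitem{EHIK} E.~Elmanto, M.~Hoyois, R.~Iwasa, S.~Kelly, \emph{Milnor excision for motivic spectra}, J. Reine Angew. Math. 779 (2021); arXiv:2004.12098.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

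\bibitem{Ho14} M.~Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. 14 (2014).

\bibitem{Ho17} M.~Hoyois, \emph{The six operations in equivariant motivic homotopy theory}, Adv. Math. 305 (2017).

\bibitem{Ho21} M.~Hoyois, \emph{The localization theorem for framed motivic spaces}, Compos. Math. 157 (2021).

\bibitem{Kh} A.~A.~Khan, \emph{The cdh-local motivic homotopy category}, arXiv:2310.13372.

\bibitem{LT} M.~Land, G.~Tamme, \emph{On the $K$-theory of pullbacks}, Ann. of Math. 190 (2019).

\bibitem{Mo} F.~Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem{MV} F.~Morel, V.~Voevodsky, \emph{$\A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES 90 (1999).

\bibitem{Si} J.~H.~Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Springer, 2009.

\bibitem{Stacks} The Stacks Project Authors, \emph{The Stacks Project}.

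\bibitem{Vo} V.~Voevodsky, \emph{Unstable motivic homotopy categories in Nisnevich and cdh-topologies}, J. Pure Appl. Algebra 214 (2010).

\bibitem{We89} C.~Weibel, \emph{Homotopy algebraic $K$-theory}, Contemp. Math. 83 (1989).

\bibitem{We01} C.~Weibel, \emph{The negative $K$-theory of normal surfaces}, Duke Math. J. 108 (2001).

\bibitem{Zh} B.~Zhang, \emph{\'Etale motives with and without transfers}, arXiv:2510.17194.

\end{thebibliography}

\end{document}
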